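# Exact Dynamical Correlations of the $1/r^2$ Model with Split Fermi Seas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the dynamical structure function of the $1/r^2$ model in eigenstates of finite energy density, in which the pseudo-momenta fill any finite number $m$ of disjoint Fermi seas. The result is exact in the thermodynamic limit, for every coupling $\beta>0$ and every momentum transfer. At $\beta/2=r/s$ it is a finite sum of finite-dimensional integrals. The density operator creates up to $m$ groups of $r$ quasi-holes and $s$ quasi-particles, whereas in the ground state it creates one. The groups are coupled by a determinant of contour integrals, which for two seas at $\beta=1$ and $4$ is a complete elliptic integral. The known ground-state results are the case $m=1$. We test the formulas against sum rules at small and large momentum.

## I. Introduction

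The $1/r^2$ gas of Calogero and Sutherland [1] is one of very few interacting systems whose dynamical correlations are known on all scales. Simons, Lee and Altshuler [2] obtained its density correlator at the three random-matrix couplings $\beta=1,2,4$. Mucciolo, Shastry, Simons and Altshuler [3] computed $S(q,\omega)$ from it and identified the Bethe quasi-particles in the intermediate states. Jack polynomials then gave the answer at integer $\beta/2$ [4] and, in the work of Ha [5], at every rational $\beta/2=r/s$. There the intermediate states contain exactly $r$ quasi-holes and $s$ quasi-particles. The threshold singularities were extracted in Ref. [6], and the equal-time correlations have recently been represented for all real $\beta$ [7].

All of these results concern the ground state. The reason is that the matrix element of the density between the ground state and any other state is a simple product. Between two excited states it is not, and the available rules [8] express it through sums over tableaux or intermediate partitions.

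Among states of finite energy density, a natural class consists of those whose pseudo-momenta fill several disjoint intervals. For the Lieb–Liniger gas these split Fermi seas were studied numerically and by multi-component Luttinger theory [9]. For hard rods, Gamayun and Panfil [10] have found the structure function of an arbitrary state, using a form factor that is a Cauchy determinant. We know of no exact structure function for the interacting $1/r^2$ gas at finite energy density. Here we obtain it for any number of seas and any coupling.

The paper is arranged as follows. Section II defines the states, gives the results, and specializes them to the three ensembles. In Section III we reduce the form factor to a determinant whose size is set by the number of seas. In Section IV we take the thermodynamic limit and show which intermediate states survive. Section V contains two checks on the moments, and Section VI our conclusions.

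## II. Correlation Functions of the Split Fermi Sea

We put $\lambda=\beta/2>0$ and consider $N$ particles on a ring of length $L$, at density $d=N/L$:
$$
H=-\sum_i\frac{\partial^2}{\partial\xi_i^2}+2\lambda(\lambda-1)\sum_{i<j}\frac{(\pi/L)^2}{\sin^2[\pi(\xi_i-\xi_j)/L]} .
\tag{1}
$$
The wave functions behave as $|\xi_i-\xi_j|^\lambda$ at contact. Let $|\kappa\rangle$ be an eigenstate whose pseudo-momenta fill, at the minimal spacing $2\pi\lambda/L$, the *seas* $[a_\alpha,b_\alpha]$, with
$$
a_1<b_1<\dots<a_m<b_m,\qquad \sum_\alpha(b_\alpha-a_\alpha)=2\pi\lambda d .
$$
The $a_\alpha$ and $b_\alpha$ are the *Fermi points*. *Gap* $\alpha$ is the interval $(b_\alpha,a_{\alpha+1})$, with $a_{m+1}=\infty$. The ground state has $m=1$ and $b_1=-a_1=\lambda k_F$, where $k_F=\pi d$.

As in Ref. [3],
$$
S(q,\omega)=\frac1N\sum_\mu|\langle\mu|\rho_q^\dagger|\kappa\rangle|^2\,\delta(\omega-E_\mu+E_\kappa),\qquad \rho^\dagger_q=\sum_ie^{iq\xi_i}.
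\tag{2}
$$
The limit $L\to\infty$ is taken at fixed Fermi points, in the weak sense: we apply $(2\pi/L)\sum_q\int d\omega$ to $S$ times a continuous function of compact support in $q\neq0$. We take $q>0$. Negative $q$ follows from the reflection $(a,b)\to(-b,-a)$.

### A. Dynamical Correlations

The excitations come in *groups*. A group is described by a measure $\sigma\ge0$ on an interval of the pseudo-momentum axis. Its momentum is $\int\sigma(dc)$ and its energy is $2\int c\,\sigma(dc)$. For $h$ groups on disjoint intervals, define
$$
W_k(u)=\exp\Big[-\int\frac{\sigma_k(dc)}{u-c}\Big],\qquad W=\prod_{k=1}^hW_k ,
$$
$$
\mathcal M_{kl}=(\lambda-1)\oint_k\frac{du}{2\pi i}\oint_l\frac{dv}{2\pi i}\,\frac{W(u)^{-\lambda}\,W(v)}{(u-v)^2}\quad(k\ne l),\qquad \mathcal M_{kk}=-\sum_{l\ne k}\mathcal M_{kl}.
\tag{3}
$$
The contour $k$ encloses group $k$ only, and $W^{-\lambda}\to1$ at infinity. All principal minors of $\mathcal M$ of order $h-1$ are equal. We call their common value $\mathcal D$, with $\mathcal D=1$ for $h=1$.

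#### Rational coupling

Let $\lambda=r/s$ in lowest terms. A *sector* is a sequence
$$
1\le\alpha_1\le\gamma_1<\alpha_2\le\gamma_2<\dots<\alpha_h\le\gamma_h\le m .
$$
Group $k$ consists of $r$ quasi-holes $y_j$ in sea $\alpha_k$ and $s$ quasi-particles $x_i$ in gap $\gamma_k$. With products over all groups,
$$
W(u)=\prod_i(u-x_i)\Big/\prod_j(u-y_j)^{1/\lambda}.
$$
A Fermi point $e$ is *covered* if it lies between the holes and the particles of one group. Put $\epsilon_e=+1$ for a covered $b$ or an uncovered $a$, and $\epsilon_e=-1$ otherwise. Our main result is that, for all $q>0$,
$$
\boxed{\begin{aligned}
S(q,\omega)=\frac{q^2}{2\pi d}\sum_{\rm sectors}\mathcal N_\lambda^{\,h}\int&\prod_{i=1}^{hs}dx_i\prod_{j=1}^{hr}dy_j\;\mathcal D^2\;
\frac{\prod_{i<i'}|x_i-x_{i'}|^{2\lambda}\prod_{j<j'}|y_j-y_{j'}|^{2/\lambda}}{\prod_{i,j}(x_i-y_j)^2}\;\prod_e|W(e)|^{(\lambda-1)\epsilon_e}\\
&\times\delta\Big(q-\sum x_i+\frac1\lambda\sum y_j\Big)\,\delta\Big(\omega-\sum x_i^2+\frac1\lambda\sum y_j^2\Big).
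\end{aligned}}
\tag{4}
$$
Each variable runs over its own sea or gap, and
$$
\mathcal N_\lambda=\frac{\Gamma(\lambda)^s\,\Gamma(1/\lambda)^r\,\prod'_{1\le l\le s,\,1\le k\le r}(k-\lambda l)^2}{\lambda^{rs}\,r!\,s!\,\prod_{l=1}^s\Gamma(\lambda l)^2\prod_{k=1}^r\Gamma(k/\lambda)^2}.
\tag{5}
$$
A prime on a product means that vanishing factors are omitted. For $m=1$ there is one sector, and the integrand is that of Ha [5].

#### Irrational coupling

Now a group may contain infinitely many particles and holes, and it is attached to one point $b_\alpha$. It is specified by its momentum $q_\alpha$ and by a point of the Thoma simplex. This is a pair of non-increasing, non-negative sequences with $\sum\varphi_i+\sum\psi_j\le1$. With $t=q_\alpha/(u-b_\alpha)$,
$$
W_\alpha(u)=e^{-t(1-\sum\varphi_i-\sum\psi_j)}\prod_i(1-t\varphi_i)\prod_j(1+\lambda t\psi_j)^{-1/\lambda}.
\tag{6}
$$
The pair $(\varphi,\psi)$ is distributed according to a probability measure $\mathsf M_\lambda$ that depends only on $\lambda$. It is the degenerate boundary $z$-measure [11,12], fixed by the moments in Eq. (29). For all $q>0$,
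$$
\boxed{\begin{aligned}
S(q,\omega)=\frac{q^2}{2\pi d}\sum_{I}\int\prod_{\alpha\in I}&\frac{dq_\alpha}{\lambda q_\alpha}\,d\mathsf M_\lambda\;\chi\;\mathcal D^2\,
\exp\Big[2\lambda\sum_{\alpha<\alpha'}\iint\frac{\sigma_\alpha(dc)\,\sigma_{\alpha'}(dc')}{(c-c')^2}\Big]\prod_{\alpha\in I}\prod_{e\ne b_\alpha}W_\alpha(e)^{(\lambda-1)\epsilon_e}\\
&\times\delta\Big(q-\sum q_\alpha\Big)\,\delta\Big(\omega-2\sum\int c\,\sigma_\alpha(dc)\Big).
\end{aligned}}
\tag{7}
$$
Here $I$ runs over the non-empty subsets of $\{1,\dots,m\}$. The factor $\chi$ restricts the support of each $\sigma_\alpha$ to $(a_\alpha,a_{\alpha+1})$. The sign $\epsilon_e$ is $-1$ for $e=b_\alpha$ with $\alpha\notin I$, and $+1$ otherwise.

### B. The Three Ensembles

#### Unitary ensemble

At $\lambda=1$ the matrix $\mathcal M$ vanishes, so only $h=1$ contributes. Since $\mathcal N_1=1$, Eq. (4) is the free particle–hole continuum.

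#### Symplectic ensemble

At $\lambda=2$ a group has two holes and one particle, and $\mathcal N_2=1/8$. In the ground state, the substitution $x=2k_F\lambda_0$, $y_{1,2}=2k_F\cos(\theta_1\pm\theta_2)$, $\lambda_i=\cos\theta_i$ returns the symplectic formula of Ref. [3], including its normalization.

For two seas there are three sectors with $h=1$ and one with $h=2$. In the latter, let $y_1<y_2$ be the holes of one sea, let $x,x'$ be the particles, and write
$$
R(v)=\prod_{j=1}^4(v-y_j)=v^4-e_1v^3+e_2v^2-e_3v+e_4 .
$$
The $u$ integral in Eq. (3) is the residue at a double pole, say $u=x$. Adding a multiple of $\partial_v[\sqrt{R(v)}/(v-x)]$ removes the resulting pole at $v=x$. Up to a sign, this leaves the complete elliptic integral
$$
\mathcal D=\frac1{\pi(x-x')}\int_{y_1}^{y_2}\frac{dv}{\sqrt{|R(v)|}}\left[2v^2-e_1v-\frac{2x^2x'^2-(e_1xx'+e_3)(x+x')+2e_2xx'+2e_4}{(x-x')^2}\right].
\tag{8}
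$$

#### Orthogonal ensemble

At $\lambda=1/2$ a group has one hole and two particles, and $\mathcal N_{1/2}=1/2$. The ground-state formula of Ref. [3] follows from the hyperbolic version of the same substitution. For two seas, $\mathcal D$ is one half of Eq. (8), with particles and holes exchanged.

### C. The Hydrodynamic Limit

As $q\to0^+$ the one-group terms dominate, and
$$
S(q,\omega)\simeq\frac{q}{2\pi\lambda d}\sum_{\alpha=1}^m\delta(\omega-2b_\alpha q).
\tag{9}
$$
For $q\to0^-$ the modes have $\omega=2a_\alpha q$. The single sound mode that saturates the ground-state spectrum [3] is therefore replaced by $m$ modes of equal weight. Let $I_n(q)=\int\omega^nS\,d\omega$. Equation (9) satisfies the $f$-sum rule $I_1(q)+I_1(-q)=2q^2$, because $\sum(b_\alpha-a_\alpha)=2\pi\lambda d$.

## III. Bethe States and Their Form Factors

In this section and the next, momenta are measured in units of $2\pi/L$. We first take $\lambda$ irrational. The form factors are continuous in $\lambda$, so rational values are reached as limits.

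The eigenfunctions are $\prod_{i<j}|\zeta_i-\zeta_j|^\lambda P_\kappa(\zeta)$, where $\zeta_j=e^{2\pi i\xi_j/L}$ and $\kappa_1\ge\dots\ge\kappa_N$ are integers. Here $P_\kappa$ is the Jack polynomial with parameter $1/\lambda$, normalized by $P_\kappa(1,\dots,1)=1$. The pseudo-momenta are $k_j=\kappa_j+\lambda(\frac{N+1}2-j)$, and the energy is $\sum k_j^2$. The squared norm is proportional to $1/\mathfrak m(k)$, where [13]
$$
\mathfrak m(k)=\prod_{i<j}(k_i-k_j)\frac{\Gamma(k_i-k_j+\lambda)}{\Gamma(k_i-k_j+1-\lambda)} .
\tag{10}
$$

Sea $\alpha$ is a block of $N_\alpha$ equal rows of $\kappa$. Its top row has pseudo-momentum $b_\alpha$, and we put $a_\alpha=b_\alpha-\lambda N_\alpha$. The gap $g_\alpha=a_{\alpha+1}-b_\alpha$ is then an integer.

The density operator $\sum_i\zeta_i^n$ adds $n$ boxes to $\kappa$. We denote the final state by $\mu$ and its pseudo-momenta by $p_j=k_j+n_j$. The boxes added to block $\alpha$ form a diagram $\nu^\alpha$. Its box $(i,j)$, counted from $(0,0)$, has *content* $c=b_\alpha+j-\lambda i$. A row or block that receives boxes is *active*. The energy transfer is $\sum(2c+1)$.

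We use three products over the added boxes:
$$
A(u)=\prod\frac{u-c-1}{u-c},\qquad B(u)=\prod\frac{u-c+\lambda}{u-c},\qquad C(u)=\prod\frac{u-c+\lambda-1}{u-c}.
\tag{11}
$$
They satisfy $C(u)=B(u-1)A(u)=B(u)A(u+\lambda)$.

Telescoping along rows gives $A=\prod_j(u-p_j)/(u-k_j)$, so the poles of $A$ lie in the seas. Let $\varrho_j$ be its residue at $k_j$, so that $\sum\varrho_j=-n$, and let $A_\alpha$ be the sum of its polar parts in sea $\alpha$. Telescoping along columns shows that $B$ has only simple poles, at points $b_\alpha+j$ with $0\le j<g_\alpha$. These lie in the gaps.

### A. Three Pieri Rules

Let $\Delta$ be the Vandermonde product and $(x)_t$ the rising factorial. The two standard Pieri rules [13], in the form given by the difference operators of Macdonald and of Noumi and Sano [14], are
$$
\prod_i(1-w\zeta_i)\,P_\kappa=\sum_{\gamma\in\{0,1\}^N}(-w)^{|\gamma|}\frac{\Delta(k+\lambda\gamma)}{\Delta(k)}P_{\kappa+\gamma},
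\tag{12}
$$
$$
\prod_i(1-\zeta_i)^{-\lambda}P_\kappa=\sum_{\gamma\in\mathbb N^N}\frac{\Delta(k+\gamma)}{\Delta(k)}\prod_jG_j(\gamma_j)\,P_{\kappa+\gamma},\qquad G_j(t)=\prod_i\frac{(k_j-k_i+\lambda)_t}{(k_j-k_i+1)_t}.
\tag{13}
$$
They add vertical and horizontal strips, respectively. Terms that are not partitions have zero coefficient. The third rule is a form of identities of Kadell and of Carlsson and Okounkov [15]:
$$
\prod_i(1-\zeta_i)^{\lambda-1}P_\kappa=\sum_\mu K_{\mu\kappa}P_\mu,\qquad K_{\mu\kappa}=\prod_jK_j(n_j),\qquad K_j(t)=\prod_i\frac{(p_i-p_j+1-\lambda)_t}{(p_i-p_j+1)_t},
\tag{14}
$$
with $K_j(t)=0$ for $t<0$.

We verify Eq. (14) in this normalization. Shift the origin so that $k_j=\kappa_j-\lambda(j-1)$, and let $1_j$ denote a box in row $j$. By Eq. (12), $\sum\zeta_i$ adds this box with coefficient $V_j(k)=\prod_{i\ne j}(k_j-k_i+\lambda)/(k_j-k_i)$. Commuting with $H$ shows that $\sum\zeta_i^2\partial_i$ adds it with coefficient $k_jV_j(k)$. The function $\Phi=\prod(1-\zeta_i)^{\lambda-1}$ obeys $[\sum(\zeta_i-\zeta_i^2)\partial_i,\Phi]=(1-\lambda)\Phi\sum\zeta_i$. Its matrix elements are therefore determined by $K_{\kappa\kappa}=1$ and
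$$
nK_{\mu\kappa}=\sum_j(p_j-\lambda)V_j(p-1_j)K_{\mu-1_j,\kappa}-\sum_jk_jV_j(k)K_{\mu,\kappa+1_j}.
$$
For the product in Eq. (14), the terms on the right are $-K_{\mu\kappa}/\lambda$ times the residues of $uA(u)/A(u+\lambda)$ at $p_j-\lambda$ and at $k_j$. Since $A(u)/A(u+\lambda)=1-\lambda n/u^2+\cdots$, they add up to $nK_{\mu\kappa}$, as required.

### B. Reduction to a Determinant

The three multipliers combine to
$$
\prod_i\frac{1-w\zeta_i}{1-\zeta_i}=1+(1-w)\sum_{n\ge1}\sum_i\zeta_i^n+O((1-w)^2).
\tag{15}
$$
Let $T(w)$ be the coefficient of $P_\mu$ when this acts on $P_\kappa$. We apply Eqs. (13), (12) and (14), in that order. The intermediate Vandermonde product cancels. The remaining one is $\Delta(u)/\Delta(k)=\det f_l(u_j)$, where the $f_l$ are the Lagrange polynomials with $f_l(k_j)=\delta_{jl}$. All other factors separate in $j$, so $T(w)=\det\ell_j(f_l)$ with
$$
\ell_j(f)=\sum_{t\ge0}G_j(t)\big[K_j(n_j-t)f(k_j+t)-wK_j(n_j-t-1)f(k_j+t+\lambda)\big].
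$$
For an inactive row $\ell_j(f_l)=\delta_{jl}$, so we keep only active $j$ and $l$.

Put $P(u)=\prod_i(u-p_i)$. Comparing the ratios of successive terms gives three facts:

- $G_j(t)K_j(n_j-t)$ is proportional to the residue of $C/P$ at $u=k_j+t$.
- $K_j(n_j-t-1)/K_j(n_j-t)=P(u)/P(u+\lambda)$ at the same point, for $t<n_j$.
- $f_l(u)=P(u)\varrho_l/[P(k_l)(u-k_l)A(u)]$.

The factors $P(k_j)/P(k_l)$ drop out of the determinant, and we obtain
$$
T(w)=\frac{K_{\mu\kappa}\det X}{\prod_j{\rm Res}_{k_j}C},\qquad X_{jl}=\sum_{u\in k_j+\mathbb Z}{\rm Res}\left[\frac{B(u-1)\varrho_l}{u-k_l}-w\frac{B(u)\varrho_l}{u+\lambda-k_l}\right].
$$

If $j$ is not the top row of its block, $B$ has no pole on $k_j+\mathbb Z$. Then $X_{jl}=(\delta_{jl}-w\delta_{j-1,l})\,{\rm Res}_{k_j}C$. In each block, replace the top column of $X$ by the sum of the block's columns with weights $1,w,w^2,\dots$. The non-top rows vanish on the new columns and are triangular on the others. Hence
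$$
T(w)=K_{\mu\kappa}\det M(w)\Big/\prod_{\alpha\ \rm active}{\rm Res}_{b_\alpha}C ,
$$
where $M(w)$ has one row and one column for each active block. At $w=1$,
$$
M_{\alpha\alpha'}=\sum_{u\in{\rm gap}\,\alpha}({\rm Res}_uB)\,\big[A_{\alpha'}(u+1)-A_{\alpha'}(u+\lambda)\big]+\delta_{\alpha\alpha'}{\rm Res}_{b_\alpha}C-\delta_{\alpha+1,\alpha'}{\rm Res}_{a_{\alpha+1}}C ,
\tag{16}
$$
the sum being over the poles $b_\alpha\le u<a_{\alpha+1}$. Every term here is continuous in $\lambda$ for all $\lambda>0$.

The rows of $M$ sum to zero, because $B(u)[A(u+1)-A(u+\lambda)]=C(u+1)-C(u)$. A column sum of $M(w)$ is the sum of all residues of the corresponding integrand. Indeed, the residues at non-top rows cancel, and $B$ vanishes at $k_l-\lambda$ for the last active row $l$ of a block unless the added boxes continue below that row. The column sum can therefore be read off at infinity, and it equals $(1-w)\sum_lw^{l-{\rm top}}\varrho_l$.

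It follows that all cofactors of $M$ have a common value $D$, and that $\det M(w)=-(1-w)nD+O((1-w)^2)$. With Eqs. (10) and (15), the normalized states satisfy
$$
|\langle\mu|\rho_q^\dagger|\kappa\rangle|^2=n^2D^2\,\Pi,\qquad \Pi=\frac{K_{\mu\kappa}^2\,\mathfrak m(k)/\mathfrak m(p)}{\prod_{\alpha\ \rm active}({\rm Res}_{b_\alpha}C)^2}.
\tag{17}
$$

### C. The Product Factor

We use the character notation common in work on Jack polynomials. Introduce symbols with $[x][y]=[x+y]$ and $\overline{[x]}=[-x]$. For a finite sum $f=\sum m_x[x]$ put $\mathcal P(f)=\prod_{x\ne0}|x|^{m_x}$, so that $\mathcal P(\bar f)=\mathcal P(f)$. Let
$$
\mathsf q=[1],\qquad\mathsf t=[\lambda],\qquad\theta=(1-\mathsf t)(1-\mathsf q^{-1}),\qquad Z=\sum_{\rm boxes}[c].
$$
With $X=\sum[p_j]$, $Y=\sum[k_j]$ and $\tau=(1-\mathsf t)/(1-\mathsf q)$, Eqs. (10) and (14) read
$$
|K_{\mu\kappa}|=\mathcal P\big(\tau\bar X(X-Y)\big),\qquad \mathfrak m(k)/\mathfrak m(p)=\mathcal P\big(\tau(Y\bar Y-X\bar X)\big).
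$$
Now use $X-Y=(\mathsf q-1)Z$, $\bar\tau=\tau\mathsf q/\mathsf t$, and $(1-\mathsf t)\bar Y=\sum_\alpha([-b_\alpha]-[-a_\alpha])$. This gives
$$
\Pi=\mathcal P(\theta Z\bar Z)\;\frac{\prod_{\alpha\ \rm inactive}C^*(b_\alpha)}{\prod_{\alpha\ \rm active}C^*(b_\alpha)\ \prod_\alpha C^*(a_\alpha)} .
\tag{18}
$$
Here $C^*(e)=\mathcal P\big((\mathsf q/\mathsf t-1)Z[-e]\big)$ is $|C(e)|$ with vanishing factors omitted.

For a single diagram $\nu$ with its corner at content zero, let $H_\nu=\prod({\rm arm}+\lambda\,{\rm leg}+1)$ and $H'_\nu=\prod({\rm arm}+\lambda\,{\rm leg}+\lambda)$. The standard hook identity [15] is
$$
\mathcal P(\theta Z_\nu\bar Z_\nu)=\mathcal P\big((1+\mathsf q/\mathsf t)Z_\nu\big)\big/(H_\nu H'_\nu).
\tag{19}
$$
Define
$$
w_z(\nu)=\frac{\prod(c+z)^2}{H_\nu H'_\nu},\qquad v(\nu)=\frac{\prod_{(i,j)\ne(0,0)}c^2}{H_\nu H'_\nu}.
$$
Equation (19) then says that $\mathcal P(\theta Z_\nu\bar Z_\nu)=v(\nu)C^*(0)$. The normalization of the $z$-measures (Ref. [12], Proposition 1.1) gives
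$$
\sum_{|\nu|=n}w_z(\nu)=\frac{(z^2/\lambda)_n}{n!},\qquad\sum_{|\nu|=n}v(\nu)=\frac1{\lambda n}.
\tag{20}
$$

We also need these weights for long diagrams. Let $w^{ij}=w_{\lambda i-j}$, with $v$ in its place when $\lambda i=j$. It vanishes on diagrams that contain the box $(i,j)$. Consider a diagram consisting of $i$ long rows of lengths $X_l$ and $j$ long columns of lengths $Y_k/\lambda$.

The hooks in the $i\times j$ rectangle give $\prod(X_l+Y_k)^{-2}$ to leading order. To the right of the rectangle, with remaining row lengths $\rho_l$, the numerator is $\prod_l(\lambda(i-l+1))_{\rho_l}^2$. The hook products there are
$$
\prod_{l=1}^i\frac{\Gamma(\rho_l+\lambda(i-l)+1)\,\Gamma(\rho_l+\lambda(i-l+1))}{\Gamma(\lambda)}\prod_{l<l'}\frac{\Gamma(u+1-\lambda)\Gamma(u)}{\Gamma(u+1)\Gamma(u+\lambda)},\qquad u=\rho_l-\rho_{l'}+\lambda(l'-l).
$$
The columns give the same expressions with $\lambda\to1/\lambda$. By Stirling's formula,
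$$
w^{ij}\simeq\lambda^jc_{ij}\prod X_l^{\lambda-1}\prod Y_k^{1/\lambda-1}\;\frac{|\Delta(X)|^{2\lambda}\,|\Delta(Y)|^{2/\lambda}}{\prod(X_l+Y_k)^2},
\tag{21}
$$
$$
c_{ij}=\frac{\Gamma(\lambda)^i\,\Gamma(1/\lambda)^j\prod'_{l\le i,\,k\le j}(k-\lambda l)^2}{\lambda^{j^2/\lambda}\prod_{l\le i}\Gamma(\lambda l)^2\prod_{k\le j}\Gamma(k/\lambda)^2}.
$$
After scaling, the convergence is uniform when all lengths are of order $N$. The right side is homogeneous of degree $(\lambda i-j)^2/\lambda-i-j$, and $c_{sr}=r!\,s!\,\mathcal N_\lambda$.

## IV. Quasi-Particle Content in the Thermodynamic Limit

We now take $n/N$ in a fixed compact subset of $(0,\infty)$. By Eqs. (2) and (17), a state $\mu$ contributes to the limit with weight $(q^2/2\pi d)\,D^2\Pi$.

At $\lambda=r/s$ the multiplier (15) is a product of $r$ multipliers of type (12) and $s$ of type (13). The added boxes therefore contain no rectangle with $s+1$ rows and $r+1$ columns. We consider only such states.

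We call $b_\alpha$ *closed* if $\nu^\alpha$ is empty. At rational coupling we call $a_{\alpha+1}$ *closed* if $\nu^\alpha$ has $s$ rows of length $g_\alpha+r$ and $\nu^{\alpha+1}$ has $r$ columns of length $N_{\alpha+1}$. The added boxes then run around that corner of $\kappa$ in a band of full thickness.

The *margins* at $a_\alpha$ are the amounts by which the rows of $\nu^{\alpha-1}$ fall short of $g_{\alpha-1}$ and the columns of $\nu^\alpha$ fall short of $N_\alpha$. At rational coupling we also define margins at $b_\alpha$: they are the lengths of the first $s$ rows and the first $r$ columns of $\nu^\alpha$. A state is *$\delta$-regular* if all margins at non-closed points exceed $\delta N$. We compute the contribution of regular states, and then show that the rest is negligible.

### A. The Determinant

At a distance of order $N$ from the seas, $A$ is bounded uniformly in $\mu$, since $|A(u)|\le\exp\sum_jn_j/|u-k_j|$. In the same way $B$ is bounded away from the gaps.

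If gap $\alpha$ and sea $\alpha'$ are not adjacent, Eq. (16) is a contour integral around the gap. The contour has length $O(N)$ and the integrand is $O(1/N)$, so the entry is bounded. The adjacent entries correspond to the edges of the path: sea 1, gap 1, sea 2, and so on. The vanishing row and column sums determine them from the other entries. Thus $M$ is bounded uniformly in $\mu$.

If $|\nu^\alpha|/N$ is small, consider a disc about $b_\alpha$ with radius of order $N$. On its boundary, $B$ equals a bounded function analytic in the disc, times $1+O(|\nu^\alpha|/N)$. Cauchy's theorem gives
$$
M_{\alpha\alpha'}=O(|\nu^\alpha|/N)
\tag{22}
$$
for $\alpha'\ne\alpha$. The row sum gives the same bound for $\alpha'=\alpha$.

At a closed $a_{\alpha+1}$, both $D$ and $\Pi$ degenerate. Let the coupling approach $r/s$ through irrational values, and put $z_0=r-\lambda s$.

- Each pole of $B$ in gap $\alpha$ lies at distance $z_0$ from the zero due to the column $r$ places to its right.
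- Each pole of $A$ in sea $\alpha+1$ lies at distance $z_0$ from the zero due to the row $s$ places below it.
- The pole of $C$ at $a_{\alpha+1}$ is likewise accompanied by a zero, so that ${\rm Res}\,C=-z_0C_0(a_{\alpha+1})+O(z_0^2)$. Here $C_0$ is the function $C$ at $\lambda=r/s$.

Hence row $\alpha$ and column $\alpha+1$ of $M$ are $O(z_0)$. Where two such lines cross, the first term of Eq. (16) is $O(z_0^2)$. The other two terms form a triangular matrix with diagonal entries $-{\rm Res}_{a_{\alpha+1}}C$. Therefore
$$
D^2\Pi\to D_0^2\,\Pi_0,\qquad\Pi_0=\lim_{z_0\to0}\Pi\prod_{a\ \rm closed}\big(z_0C_0(a)\big)^2,
\tag{23}
$$
where $D_0$ is the cofactor of $M$ with those rows and columns removed. At irrational coupling we write $D_0=D$ and $\Pi_0=\Pi$.

In a regular state the added boxes form $h$ well-separated groups. Let $\sigma_k$ be the distribution of contents in group $k$. On contours around the groups, $A\to W$ and $B\to W^{-\lambda}$. Moreover,
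$$
A_{\alpha'}(u+1)-A_{\alpha'}(u+\lambda)\simeq(\lambda-1)\oint\frac{dv}{2\pi i}\frac{W(v)}{(u-v)^2}.
$$
The reduced matrix thus converges to Eq. (3), and $D_0^2\to\mathcal D^2$.

Two boxes of different groups, with content difference $u$, contribute the factor $u(u+\lambda-1)/[(u+\lambda)(u-1)]=1+\lambda/u^2+O(u^{-3})$ to $\mathcal P(\theta Z_k\bar Z_l)$. Consequently
$$
\mathcal P\big(\theta Z_k\bar Z_l+\theta Z_l\bar Z_k\big)\to\exp\Big[2\lambda\iint\frac{\sigma_k(dc)\,\sigma_l(dc')}{(c-c')^2}\Big].
\tag{24}
$$

### B. Regular States at Rational Coupling

Each group is a chain of active blocks joined at closed points $a$. It begins with $r$ columns whose ends $y_j$ lie in one sea, and it finishes with $s$ rows whose ends $x_i$ lie in one gap. These are the sectors of Section II. The closed points are exactly those with $\epsilon_e=-1$.

We first count the powers of $z_0$ in Eq. (18). At an active $b$, as at a closed $a$, we have $C^*(e)\simeq|z_0C_0(e)|$. The sum $\bar\theta Z$ telescopes to a signed sum over the corners of $\kappa$ and $\mu$. An outer corner of $\mu$ has sign $+$ and an inner corner has sign $-$. By the rectangle rule, a non-zero argument in $\theta Z\bar Z$ tends to zero only for a corner of $\mu$ paired with the box $s$ rows above it and $r$ columns to its left. Along a group such corners alternate, beginning and ending with an outer one. Thus $\mathcal P(\theta Z\bar Z)$ carries the factor $|z_0|^h$.

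Since $h$ is the number of active blocks minus the number of closed points $a$, all powers of $z_0$ cancel in Eq. (23). We are left with
$$
\Pi_0=\mathcal P(\theta Z\bar Z)\prod_e|C_0(e)|^{-\epsilon_e},
\tag{25}
$$
where $\mathcal P$ is now evaluated at $\lambda=r/s$.

At this coupling the interior corners of a group cancel in pairs, leaving
$$
\bar\theta Z_k=-(1-\mathsf t^{-1})\sum[x_i]-(1-\mathsf q)\sum[y_j].
$$
The contents of the group are therefore those of a single diagram $\nu$ with the same ends. Its corner $b^*$ can be chosen within $O(1)$ of the first point $b$ of the group. Let $C_k$ be the part of $C_0$ due to this group. By Eq. (19),
$$
\mathcal P(\theta Z_k\bar Z_k)=v(\nu)\,|C_k(b^*)| .
\tag{26}
$$

For any point $e$ at a distance of order $N$ from all the $x_i$ and $y_j$,
$$
|C_k(e)|\to|W_k(e)|^{1-\lambda}.
\tag{27}
$$
Outside the group this follows by expanding Eq. (11). Between the holes and the particles, the contents fill a lattice of spacing $1/s$ exactly once. Since $\lambda-1$ is a multiple of $1/s$, the factors from a symmetric interval about $e$ telescope to $|r-s|$ ratios whose moduli tend to one. The remaining factors give the principal value of the integral defining $W_k$, which proves Eq. (27).

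We insert Eqs. (21) and (27) into Eq. (26), with $X_l\simeq x_l-b^*$ and $Y_k\simeq b^*-y_k$. All dependence on $b^*$ cancels. What remains is $\lambda^rc_{sr}$ times the Coulomb factor of Eq. (4) within the group. Two integrations by parts turn Eq. (24) into the Coulomb factor between groups.

The $x_i$ move in steps of $1$ and the $y_j$ in steps of $\lambda$. The sum over $\delta$-regular states is thus a Riemann sum for Eq. (4), restricted to margins larger than $\delta N$. The sum of $\Pi_0$ alone over these states is also bounded, for each $\delta$ and bounded $n/N$.

### C. Regular States at Irrational Coupling

Here each active block is a group. Equations (18), (19) and (24) give
$$
\Pi\simeq\prod_{\alpha\in I}v(\nu^\alpha)\;\exp\Big[2\lambda\sum_{\alpha<\alpha'}\iint\frac{\sigma_\alpha\,\sigma_{\alpha'}}{(c-c')^2}\Big]\prod_{\alpha\in I}\prod_{e\ne b_\alpha}W_\alpha(e)^{(\lambda-1)\epsilon_e}.
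\tag{28}
$$

The probabilities $\lambda n\,v(\nu)$ on diagrams with $n$ boxes are the $z,z'\to0$ limit of the $z$-measures. They therefore satisfy the coherency relation of Ref. [12], Proposition 1.5. For any coherent system, the row and column lengths divided by $n$ converge in law to a point of the Thoma simplex. This is the theorem of Kerov, Okounkov and Olshanski [11]; see Ref. [12], Theorems 1.6 and 1.8. The limit law $\mathsf M_\lambda$ is determined by
$$
\int J_\nu\,d\mathsf M_\lambda=\frac{\lambda\,|\nu|\,v(\nu)\,H_\nu}{|\nu|!}.
\tag{29}
$$
Here $J_\nu$ is the monic Jack function, evaluated on the power sums $p_1=1$ and $p_k=\sum\varphi_i^k+(-\lambda)^{k-1}\sum\psi_j^k$ for $k\ge2$.

The distribution of contents depends continuously on the limit point, and it gives Eq. (6). On the regular set, $\mathcal D$ and the remaining factors of Eq. (28) are bounded and continuous. The boundary of that set has measure zero, because the $q_\alpha$ have a density.

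By Eq. (20), the sum over $|\nu^\alpha|$ becomes $\int dq_\alpha/(\lambda q_\alpha)$. Small $q_\alpha$ cause no difficulty. In forming the cofactor we may delete the row of the largest block, and Eq. (22) then gives $|D|\le{\rm const}\prod_\alpha(|\nu^\alpha|/N)$. We obtain Eq. (7), restricted to margins larger than $\delta N$. The sum of $\Pi\prod_\alpha(|\nu^\alpha|/N)^2$ over the regular states is bounded as well.

### D. States Close to the Fermi Points

Fix $\delta$, let $\delta'\ll\delta$, and consider states with no margin between $\delta'N$ and $\delta N$. Constants below may depend on $\delta$ but not on $\delta'$ or $N$.

Call a non-closed Fermi point *soft* if it has margins smaller than $\delta'N$. Suppose these belong to $i$ rows and $j$ columns, and put $z=\lambda i-j$. At a soft $b$, the state is obtained from a base state by adding a diagram $\eta$ at the inner corner left by the long rows and columns. At a soft $a$, it is obtained by removing an inverted diagram $\eta$ from the base state in which these rows and columns have their maximal lengths. In both cases $\eta$ does not contain the box $(i,j)$, and $|\eta|\le{\rm const}\,\delta'N$. The charge $z$ vanishes only for $(i,j)=(s,r)$, and $\eta$ is then non-empty.

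We claim that, for $|\eta|$ up to a small constant times $N$,
$$
\Pi_0=(\text{a factor independent of }\eta)\times w^{ij}(\eta)\;e^{O(|\eta|/N)}.
\tag{30}
$$
To see this, write $Z=Z^0+U$ at $b$ and $Z=Z^0-U$ at $a$, where
$$
U=[b+z]\,Z_\eta\quad\text{at }b,\qquad U=[a-z]\,(\mathsf t/\mathsf q)\,\bar Z_\eta\quad\text{at }a .
$$
The terms of $\theta\bar Z^0$ near the Fermi point are $[-b]-[-b-z]$ and $[z-a]-[-a]$, respectively. In Eq. (18), the nearby terms that depend on $\eta$ are
$$
\theta U\bar U\pm U\big\{(1+\mathsf q/\mathsf t)\,\theta\bar Z^0+(1-\mathsf q/\mathsf t)[-e]\big\}.
$$
Up to conjugation, both cases give $\theta Z_\eta\bar Z_\eta-(1+\mathsf q/\mathsf t)Z_\eta+2[z]Z_\eta$. By Eq. (19), this yields $w^{ij}(\eta)$.

All other terms lie at a distance of order $N$. They consist of $O(N)$ second differences from distant boxes, and boundedly many first differences from the other Fermi points and from the rows and columns that pass near $e$. Each box of $\eta$ therefore acquires a factor $1+O(1/N)$. This proves Eq. (30).

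If $z\ne0$, Eq. (20) bounds the sum of $w^{ij}(\eta)$ by ${\rm const}\,(\delta'N)^{z^2/\lambda}$.

If $z=0$, the corresponding row of $M$ is $O(|\eta|/N)$. At $b$ this is Eq. (22). At $a_{\alpha+1}$ the base state is closed, so its function $B$ has no pole in gap $\alpha$ and is bounded there by the maximum principle. The argument for Eq. (22) then applies on a disc about $a_{\alpha+1}$, with the row sum supplying the entry $(\alpha,\alpha+1)$. Different soft points affect different rows. In forming $D_0$ we delete the row of the highest block with $|\nu^\alpha|$ of order $N$, which is none of these. Hence $D_0^2$ contains the factor $(|\eta|/N)^2$, and by Eq. (20)
$$
\sum_\eta v(\eta)\,(|\eta|/N)^2\le{\rm const}\,\delta'^2 .
$$

For comparison, replace each $\eta$ by a diagram $\eta^*$ whose $i$ rows and $j$ columns have lengths in fixed disjoint windows, of size a small constant times $N$. By Eq. (21), these diagrams have total weight at least ${\rm const}\,N^{z^2/\lambda}$. The resulting states are $\delta''$-regular, with $\delta''$ depending only on $\delta$. Each of them arises a bounded number of times.

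Equation (30) and the bounds at the ends of Sections IV B and IV C now show that the states with a soft point have total weight at most
$$
{\rm const}(\delta)\;\delta'^{\,c}
\tag{31}
$$
for large $N$. Here $c>0$, because $z$ takes finitely many values. At irrational coupling we keep the factors $(|\nu^\alpha|/N)^2$ throughout; the replacement changes them only by bounded factors.

Finally, since $n=O(N)$, the number of margins below a small fixed $\delta_0N$ is at most some constant $J$. Choose $\delta_0\gg\delta_1\gg\dots\gg\delta_{J+1}$ successively, so that Eq. (31) is as small as we please for every pair $(\delta_k,\delta_{k+1})$. Every state has no margin in at least one of these $J+1$ windows. If the state is not $\delta_{J+1}$-regular, it has a soft point for that window.

The weight of the irregular states therefore tends to zero with $\delta$, uniformly for large $N$. Monotone convergence removes the restriction on the margins and shows that the integrals are finite. This establishes Eqs. (4) and (7).

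## V. The Zeroth Moment

Two exact properties of $I_0(q)$ test the terms with several groups. Neither was used above.

### A. Small Momentum

Since $\rho_q$ and $\rho_{-q}$ commute, $I_0(q)=I_0(-q)$ in every state. Thus $I_0$ must be invariant under $(a,b)\to(-b,-a)$, which is not evident from our formulas. Put $\bar\lambda=1-\lambda$ and
$$
J(u)=\sum_\alpha\Big(\frac1{u-b_\alpha}-\frac1{u-a_\alpha}\Big),\qquad\langle F\rangle=\sum_\alpha{\rm Res}_{b_\alpha}F,\qquad T_k=\sum_{\alpha,\alpha'}(b_\alpha-a_{\alpha'})^{-k}.
$$
A single group at $b$ contributes $q$ times the average of $\exp\{\bar\lambda\int\sigma(dc)[J(c)-(c-b)^{-1}]\}$ to $2\pi\lambda d\,I_0$.

Equation (29), applied to one column and to one row, gives the averages $\overline W=1-\lambda^{-1}\ln(1+\lambda t)$ and $\overline{W^{-\lambda}}=1-\lambda\ln(1-t)$. For $m_k=q^{-k-1}\int(c-b)^k\sigma(dc)$ these imply
$$
\overline{m_1}=\frac{\bar\lambda}2,\qquad\overline{m_2}=\frac{\bar\lambda^2}3+\frac\lambda6,\qquad\overline{m_3}=\frac{\bar\lambda^3}4+\frac{7\lambda\bar\lambda}{24},\qquad\overline{m_1^2}=\frac{\bar\lambda^2}4+\frac\lambda{12}.
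$$
For two small groups, $|\mathcal D|\simeq\lambda|\bar\lambda|\,q_1q_2/(b-b')^2$. They contribute $\frac16\lambda\bar\lambda^2q^5\sum_{b<b'}(b-b')^{-4}$. The total is
$$
\begin{aligned}
2\pi\lambda d\,I_0(q)={}&mq-\bar\lambda T_1q^2+\frac{\bar\lambda^2}6\langle J^3\rangle q^3+\Big[\frac{\bar\lambda^3}{24}\langle J^4\rangle-\frac{\bar\lambda(\bar\lambda^2+\lambda)}6T_3\Big]q^4\\
&+\Big[\frac{\bar\lambda^4}{120}\langle J^5\rangle-\frac{\bar\lambda^2(\bar\lambda^2+\lambda)}{24}\langle JJ'^2\rangle+\frac{\lambda\bar\lambda^2}{12}T_4\Big]q^5+O(q^6).
\end{aligned}
\tag{32}
$$
Each $T_k$ is invariant under the reflection. So is each bracket $\langle\cdot\rangle$, because the residues at all Fermi points add up to zero.

The two-group term is not invariant by itself. It cancels an equal and opposite term from the single groups, so the symmetry fixes its coefficient. For $m=1$, Eq. (32) reproduces the known ground-state expansion [16].

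### B. Large Momentum

As $q\to\infty$, $I_0$ must tend to one. Take $\beta=4$ and two narrow seas of widths $w_1,w_2$, a distance $\ell$ apart, so that $w_1+w_2=4\pi d$. We work to first order in $w/\ell$.

In the two sectors with a single particle in the upper gap, the hole integrals are elementary. Their contribution to $2\pi d\,I_0(\infty)$ is
$$
\frac{w_1}2\Big(1-\frac{w_2}\ell\Big)+\frac{w_2}2\Big(1-\frac{w_1}\ell\Big)=2\pi d-\frac{w_1w_2}\ell .
$$
In the two-group sector, let $x'\to\infty$ and measure $x$ from the lower sea. Equation (8) gives $|x'\mathcal D|\to2x(\ell-x)/\ell$. This sector then contributes
$$
\frac{(4w_1)(4w_2)}{64}\int_0^\ell\frac{(x'\mathcal D)^2\,dx}{x^2(\ell-x)^2}=\frac{w_1w_2}\ell ,
$$
which is exactly the missing weight.

## VI. Conclusions

We have obtained the exact dynamical structure function of the $1/r^2$ model for any finite number of Fermi seas, at every coupling and momentum. It contains the results of Refs. [2–5] for the density correlator as the case of one sea at rational coupling.

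The truncation of the quasi-particle series, noticed in Ref. [3] and generalized by Ha, survives at finite energy density in a modified form. At $\beta/2=r/s$ the density operator creates at most $m$ groups, each with $r$ holes in one sea and $s$ particles in one gap. The seas and gaps involved alternate along the momentum axis. For $\beta\ne2$, states with several groups are present at arbitrarily small $q$, and the sum rules fail without them.

Our derivation keeps $m$ fixed as $L\to\infty$, so it does not cover thermal states, where the number of blocks grows with $N$. The finite-size formula (17) remains valid for them, but we have not summed it in that case.
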